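# COALESCENCE UNDER BACKGROUND SELECTION AT MANY LOCI

Claude

*Autonomous unpublished manuscript*

We consider a neutral site on a recombining chromosome that suffers deleterious mutation at infinitely many sites, in a Wright–Fisher population of size $N$. Selection coefficients may be as small as $N^{-\delta}$ for a small $\delta>0$, so that individuals can carry far more than $\log N$ mutations and genetic backgrounds cannot be treated as large demes. Let $\theta$ bound the mutation rate per unit of map length. For $\theta<\theta_c=4.91\ldots$, and for any distribution of fitness effects in this range, we prove that the genealogy converges to Kingman's coalescent and we find the effective population size exactly. It is strictly smaller than the classical background selection formula predicts. On a uniform chromosome with small selection coefficients, the classical factor $e^{-2\theta}$ must be replaced by $\exp\{-2\theta-(\pi^2/3-3)\theta^2+O(\theta^3)\}$. The threshold is sharp. For $\theta>\theta_c$, identity by descent accumulates at rate $N^{1-\alpha+o(1)}$, for an explicit $\alpha\in(1,2)$, and the exponent is the same for samples of every size.

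**1. Introduction.** The genealogy of a neutral gene is described by the coalescent of Kingman (1982) only if its prospects do not depend on the genes to which it is linked. Kaplan, Darden and Hudson (1988) proposed treating the genetic backgrounds as demes of fluctuating size, and Barton, Etheridge and Sturm (2004) made this rigorous for one selected locus. The latter authors saw their result as a step toward populations with so many backgrounds that none is large. They also observed that their equations become intractable there. Barton and Navarro (2002) had already found that ignoring the fluctuations can be badly misleading when there are many loci.

We address this problem for *background selection*, the loss of neutral diversity caused by the continual removal of linked deleterious mutations [Charlesworth, Morgan and Charlesworth (1993)]. Suppose that locus $i$ has mutation rate $u_i$, selection coefficient $s_i$ and recombination rate $r_i$ with the neutral site. Hudson and Kaplan (1995) and Nordborg, Charlesworth and Charlesworth (1996) argued that the neutral site behaves as it would in a population of size $NB_{\rm cl}$, where
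$$B_{\rm cl}=\exp\Big\{-\sum_i\frac{u_is_i}{(s_i+r_i(1-s_i))^2}\Big\}.\tag{1}$$
If a haploid mutation rate $U$ is spread evenly over a map of length $R\gg s_i$, then $B_{\rm cl}\approx e^{-2\theta}$ with $\theta=U/R$. Formula (1) underlies genome-wide maps of linked selection, such as that of Elyashiv et al. (2016). It was derived as an approximation in which loci act independently [see also Nicolaisen and Desai (2013)], but it is commonly taken to be the limit as $Ns_i\to\infty$ [for example, Good, Walczak, Neher and Desai (2014)].

For a fixed number of backgrounds whose frequencies are held constant, convergence to Kingman's coalescent follows from a separation of time scales [Nordborg (1997) and Möhle (1998)]. That argument needs large classes. The mutation-free class has expected size $Ne^{-U/s}$, and so is empty once $U/s\gg\log N$. Rigorous treatments of very many selected loci have assumed an infinite population [Evans, Steinsaltz and Wachter (2013)], or recombination so strong that associations between loci can be neglected [Courau, Lambert and Schertzer (2025)]. We know of no previous limit theorem for the genealogy under background selection in which the number of linked mutations per individual diverges and their effect survives in the limit.

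Here all the fluctuations are retained, and $U/s$ may grow like a power of $N$. Theorem 5.1 shows that the genealogy converges to Kingman's coalescent whenever the mutation rate per unit of map length is below
$$\theta_c=\min_{t>0}\frac{2t}{(1-e^{-t})^2}=4.91\ldots.$$
The effective size, given in (5), is always strictly less than $NB_{\rm cl}$. The reason is that one crossover separates many loci from the neutral site at once. Theorem 7.1 shows that the discrepancy persists as the selection coefficients tend to zero.

At $\theta_c$ there is a phase transition, of which (1) gives no sign. Above it, coalescence is driven by rare individuals carrying a long block with unusually few mutations. Theorem 6.1 shows that the effective size, measured by the accumulation of identity by descent, is then only $N^{\alpha-1+o(1)}$ with $1<\alpha<2$, although $Ns=N^{1-o(1)}$.

Our results have three limitations. We allow one crossover per generation. The exponent $\delta$ in the condition $s\ge N^{-\delta}$ is small, and we do not reach the whole range $Ns\to\infty$. Finally, above $\theta_c$ we follow the population only up to time $N^{\alpha-1-o(1)}$ and do not identify a limiting coalescent.

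Section 2 describes the model and the effective size. Section 3 solves the dynamics linearized about mutation–selection balance. The main work is in Section 4, where we show that the finite population stays close to that balance. Section 5 proves convergence of the genealogy, Section 6 treats $\theta>\theta_c$, and Section 7 evaluates the effective size for a uniform chromosome.

**2. The model.** We identify the chromosome with $[0,1)$, measured in map distance, and all intervals are of the form $[a,b)$. The neutral site is at $x_0$. A *mutation* is a pair $(x,w)$, where $x$ is its position and $w\in(0,1)$ is the factor by which it multiplies fitness. A *genotype* $g$ is a finite collection of mutations. New mutations arise according to a measure $u(dx,dw)$.

ASSUMPTION. The measure $u$ is carried by $\{w\le1-s\}$, and $u(I\times(0,1))\le\theta|I|$ for every interval $I$. The constant $\theta$ is fixed, while $u$, $s>0$ and $x_0$ may depend on $N$.

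In an infinite population at mutation–selection balance, a genotype is a Poisson process with intensity $\lambda(dx,dw)=u(dx,dw)/(1-w)$.

DEFINITION 2.1 (The Wright–Fisher model). Generation $t$ consists of $N$ haploid individuals with genotypes $X_t^1,\dots,X_t^N$. The genotypes of the founders, in generation $0$, are independent Poisson processes with intensity $\lambda$. Each later individual, independently, chooses two parents from the previous generation, independently and with probabilities proportional to fitness. It also chooses a uniform crossover point $y\in[0,1)$. It inherits $[0,y)$ from the first parent and $[y,1)$ from the second, and acquires a Poisson process of new mutations with intensity $u$.

REMARK 2.2. A chromosome of map length $R<1$ is obtained by letting $u$ vanish outside an interval of length $R$. The *uniform chromosome* is the case $u=\theta\,dx\,\delta_{1-s}(dw)$ with $x_0\in(0,1)$ fixed.

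We follow the population through its generating functional. A *tilt* is a step function $\tau:[0,1)\to\{0,1,2,\dots\}$, and $|\tau|=\int\tau\,dx$ is its *area*. Put
$$\ell(\tau)=\int(1-w^{\tau(x)})\,d\lambda,\qquad f_\tau(g)=e^{\ell(\tau)}\prod_{(x,w)\in g}w^{\tau(x)},\qquad Y_t(\tau)=\frac1N\sum_{j=1}^Nf_\tau(X_t^j).$$
The same notation is used for real-valued $\tau\geq0$. The function $f_\tau$ has mean one at mutation–selection balance, and we set $Y_t\equiv1$ for $t<0$. For tilts $\tau'\le\tau$,
$$0\le\ell(\tau)-\ell(\tau')\le\theta|\tau-\tau'|,\qquad f_\tau\le e^{\theta|\tau-\tau'|}f_{\tau'}.\tag{2}$$
For any two tilts,
$$f_\tau f_{\tau'}=f_{\tau\vee\tau'}f_{\tau\wedge\tau'}=\Gamma(\tau,\tau')f_{\tau+\tau'},\qquad\Gamma(\tau,\tau')=\exp\int(1-w^{\tau(x)})(1-w^{\tau'(x)})\,d\lambda.\tag{3}$$
For a crossover $y$, let $S=S(y)$ be whichever of $[0,y)$ and $[y,1)$ contains $x_0$. Write $R_S\tau=1+\tau1_S$, and let $\mathcal F_t$ be the history up to generation $t$.

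LEMMA 2.3. *For every $t$,*
$$\bar Y_t(\tau):=\mathbb E[Y_t(\tau)|\mathcal F_{t-1}]=\int_0^1\frac{Y_{t-1}(R_S\tau)\,Y_{t-1}(R_{S^c}\tau)}{Y_{t-1}(1)^2}\,dy.\tag{4}$$

PROOF. For $t\le0$ both sides equal one. For $t\ge1$, the parent that supplies $S$ contributes to the mean of $\prod w^{\tau(x)}$ the factor $e^{\ell(1)-\ell(R_S\tau)}Y_{t-1}(R_S\tau)/Y_{t-1}(1)$, and similarly for $S^c$. New mutations contribute $\exp\{-\int(1-w^\tau)\,du\}$. Since $w\lambda+u=\lambda$, the exponents add up to $-\ell(\tau)$. $\square$

Let $y_1,y_2,\dots$ be independent uniform crossovers. Let $I_k$ be the piece containing $x_0$ when $[0,1)$ is cut at $y_1,\dots,y_k$, and put $\Psi=\sum_{k\ge0}1_{I_k}$. Thus $\Psi(x)$ is the number of generations for which $x$ travels with $x_0$. With $\Psi'$ an independent copy of $\Psi$, define $B_N$ by
$$\frac1{B_N}=\mathbb E\,\Gamma(\Psi,\Psi')=\mathbb E\exp\int\frac{(1-w^{\Psi(x)})(1-w^{\Psi'(x)})}{1-w}\,u(dx,dw).\tag{5}$$

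REMARK 2.4. (i) The reproductive value of the neutral gene in background $g$ is $\mathbb Ef_\Psi(g)$, and (5) is its mean square at balance. The idea that the variance of long-term contributions determines effective size is due to Robertson (1961); see also Santiago and Caballero (1998) and Barton and Etheridge (2011).

(ii) The variable $\Psi(x)$ is geometric with parameter $r=|x-x_0|$, so $\mathbb E[1-w^{\Psi(x)}]=(1-w)/(1-w+rw)$. Moving the expectation in (5) inside the exponential therefore gives exactly (1). If $u\ne0$ the exponent is not constant, and Jensen's inequality gives $B_N<B_{\rm cl}$.

The moments of reproductive value are governed by the constants
$$\theta_p=\min_{t>0}\frac{pt}{e^{-pt}-1+p(1-e^{-t})},\qquad p>1.$$
The function $p\mapsto\theta_p$ is continuous and strictly decreasing, it tends to infinity as $p\downarrow1$, and $\theta_2=\theta_c$.

LEMMA 2.5. *If $\kappa'>\theta/\theta_p$, then $f_\tau^p\le Ce^{p\kappa'|\tau|}f_{p\tau}$. If $\kappa'>\theta/\theta_c$, then $\Gamma(\tau,\tau')\le Ce^{\kappa'(|\tau|+|\tau'|)}$. The constants depend only on $\theta$, $p$ and $\kappa'$.*

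PROOF. We have $\log(f_\tau^p/f_{p\tau})=\int\{w^{p\tau}-1+p(1-w^\tau)\}\,d\lambda$. The integrand is at most $p\tau\log(1/w)/\theta_p$, and at most $p$. Choose $w_0<1$ so that $\log(1/w)\le(1-w)\kappa'\theta_p/\theta$ for $w\ge w_0$. Use the first bound for $w\ge w_0$, and the second on $\{w<w_0\}$, whose $\lambda$-measure is at most $\theta/(1-w_0)$. The bound on $\Gamma$ follows from the case $p=2$, because $\Gamma(\tau,\tau')^2\le\Gamma(\tau,\tau)\Gamma(\tau',\tau')$. $\square$

**3. The linearized dynamics.** Fix $1<p<p'\le3$ with $\theta<\theta_{p'}$. Fix also $\theta/\theta_{p'}<\kappa_0<\kappa<1$ and $0<c<1/4$. Put
$$K=\lceil s^{-1}(\log N)^2\rceil,\qquad\varepsilon=N^{-c},\qquad A=\frac{6\log N}{\kappa-\kappa_0},\qquad q=\min(p-1,p/2).$$
Choose an integer $n_0$, independent of $N$, with $\varepsilon^{n_0/2}e^{3\theta A}\le1$, and let $m=4^{n_0+1}$.

We write $x\lesssim y$ if $x\le CK^{C'}y$ for large $N$, where the exponent $C'$ depends only on $\theta$ and the constants just chosen. We assume that $s\ge N^{-\delta}$, where $\delta$ is chosen last. It is taken so small that each of the finitely many powers of $K$ that we meet is dominated by each of the finitely many fixed positive powers of $N$ that we meet.

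A tilt is *unimodal* if all its level sets $\{\tau\ge k\}$ are intervals. Let $\mathcal S_j$ be the set of sums of $j$ unimodal tilts. It is preserved by restriction to an interval and by $R_S$ and $R_{S^c}$. For a function $F$ on $\mathcal S_m$, put
$$\|F\|=\sup_{\tau\in\mathcal S_m}e^{-\kappa|\tau|}|F(\tau)|.$$
The weight matches the probability that recombination spares a long block. This is quantified by the following bound on the usual ancestral fragmentation of a chromosome [see, for example, Baake and von Wangenheim (2014)].

LEMMA 3.1. *Cut an interval $I$ successively at $k\geq1$ independent uniform points of $[0,1)$. For each final piece $J$, let $J_j$ be the piece containing it after $j$ cuts. For any $0<\kappa<1$, with $\beta=(1+\kappa)/(1-\kappa)$,*
$$\mathbb E\sum_J\exp\Big(\kappa\sum_{j<k}|J_j|\Big)\le e(1+k|I|)^\beta.$$

PROOF. Give a piece of length $l$ the weight $(l+1/k)^\beta$. After one cut, the expected total weight of its parts is at most
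$$(l+1/k)^\beta\Big\{1-l+\frac{2(l+1/k)}{\beta+1}\Big\}\le(l+1/k)^\beta e^{-\kappa l+1/k}.$$
Hence the sum, over the pieces present after $j$ cuts, of the weight times $\exp(\kappa\sum_{i<j}|J_i|-j/k)$ is a supermartingale. Every weight is at least $k^{-\beta}$. $\square$

For $I=[0,1)$ put $\Psi_k^J=\sum_{j<k}1_{J_j}$. If $S_i$ is the side of the $i$th cut that contains $J$, then $R_{S_1}\cdots R_{S_k}\tau=\Psi^J_k+\tau1_J$. Define
$$\mathcal LF(\tau)=\int_0^1\{F(R_S\tau)+F(R_{S^c}\tau)-2F(1)\}\,dy,\qquad\mathcal MF(\tau)=\int_0^1F(R_S\tau)\,dy.$$
The operator $\mathcal L$ is the linearization of (4), and acts on functions with $F(0)=0$. Its powers would grow exponentially but for a cancellation.

LEMMA 3.2. *We have*
$$\mathcal L^kF(\tau)=\mathbb E\sum_J\{F(\Psi_k^J+\tau1_J)-F(\Psi_k^J)\},\qquad\mathcal M^kF(\tau)=\mathbb EF((\Psi\wedge k)+\tau1_{I_k}).\tag{6}$$
*For $k\le K$ both operators have norm $\lesssim1$, even if their kernels are replaced by their absolute values.*

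PROOF. The second formula is immediate. The first holds for $k=0$. To pass from $k$ to $k+1$, apply it to $\mathcal LF$. The terms $2F(1)$ cancel, and the summand for $J$ becomes
$$\int_0^1\sum_{S'\in\{S,S^c\}}\{F(R_{S'}\Psi_k^J+\tau1_{J\cap S'})-F(R_{S'}\Psi_k^J)\}\,dy.$$
Terms with $J\cap S'=\varnothing$ vanish. Numbering the new cut first gives the formula for $k+1$. The bounds follow from Lemma 3.1. $\square$

We measure how exceptional a genotype is by
$$H(g)=\sup\{e^{-\kappa_0|\tau|}f_\tau(g):\tau\in\mathcal S_m,\ |\tau|\le A\}\ge1.$$
Let $\kappa_1=\kappa_0+(\kappa-\kappa_0)/6$, so that $e^{-(\kappa-\kappa_1)A}=N^{-5}$.

LEMMA 3.3. *The following hold for large $N$.*

(i) *If $H(g)\le N$, then $f_\tau(g)\le H(g)e^{\kappa_1|\tau|}$ for all $\tau\in\mathcal S_m$.*

(ii) *Let $\tau'\le\tau$ be tilts with $\tau'\wedge K=\tau\wedge K$. Then $f_\tau\le2f_{\tau'}$. Moreover, $|f_\tau(g)-f_{\tau'}(g)|\le N^{-2}e^{\kappa|\tau|}$ if $|\tau|\le A$, or if $\tau,\tau'\in\mathcal S_m$ and $H(g)\le N$.*

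PROOF. (i) Divide $[0,1)$ into at most $1+|\tau|/A$ intervals on each of which $\tau$ has area at most $A$. Then $f_\tau$ factorizes, and so $f_\tau\le H^{1+|\tau|/A}e^{\kappa_0|\tau|}$.

(ii) The products $\prod w^{\tau(x)}$ and $\prod w^{\tau'(x)}$ differ by at most $(1-s)^K\le N^{-\log N}$. Also $0\le\ell(\tau)-\ell(\tau')\le\theta(1-s)^K/s$. This gives the first claim. It gives the second when $|\tau|\le A$, since $e^{\ell(\tau)}\le e^{\theta A}$, a fixed power of $N$. When $|\tau|>A$, part (i) bounds both terms by $N^{-4}e^{\kappa|\tau|}$. $\square$

**4. Stability of the background.** Let $\Delta_t=Y_t-1$ and
$$\zeta=\inf\Big\{t\ge0:\|\Delta_t\|>\varepsilon\ \text{ or }\ \max_jH(X_t^j)>\varepsilon N\Big\}.$$
The sampling noise, and the linear response to it, are
$$\xi_t(\tau)=(Y_t(\tau)-\bar Y_t(\tau))1_{\{|\tau|\le A,\ t\le\zeta\}},\qquad\Delta^*_t=\sum_{k<K}\mathcal L^k\xi_{t-k}.$$
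Since $\{t\le\zeta\}\in\mathcal F_{t-1}$, the $\xi_t$ are martingale differences.

PROPOSITION 4.1. *Uniformly in $t\le N^2$,*
$$\mathbb P[\zeta=t]\lesssim N^{-q+2pc},\qquad\mathbb E[\|\Delta_t\|^p;t<\zeta]\lesssim N^{-q},\qquad\mathbb E[\|\Delta_t-\Delta_t^*\|^p;t<\zeta]\lesssim\varepsilon^pN^{-q}.$$

The difficulty is that the size of the noise depends on genotypes so rare that they are usually absent. The bound $\|\Delta_t\|\le\varepsilon$ says too little about them. We must show that they are not created much more often than in an infinite population.

LEMMA 4.2. *Uniformly in $t$ and in $\varphi\in\mathcal S_{2m}$ with $|\varphi|\le3A$, we have $\mathbb E[\bar Y_t(\varphi);t\le\zeta]\lesssim1$.*

PROOF. We trace the ancestry of a bounded number of sites, which we call markers. Place a marker at a maximum of each of the $2m$ unimodal components of $\varphi$. Add further markers until $\varphi$ has area at most $2^{-n_0-1}c\log N$ on every interval without a marker. The number $r$ of markers is bounded independently of $N$. On an interval without a marker, $\varphi$ is the sum of a nondecreasing and a nonincreasing function, so its restriction belongs to $\mathcal S_2$.

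We use two elementary facts. The minimum of two unimodal tilts is unimodal. The maximum of $j$ unimodal tilts has at most $2j$ monotone pieces, and so belongs to $\mathcal S_{2j}$.

A *state* $\mathbf c$ of depth $k\le K$ and rank $n\le n_0$ is a list of pairs $(J_i,\psi_i)$, $1\le i\le l$, with the following properties:

- The $J_i$ are disjoint. Each contains a marker and is a union of at most $2^n$ intervals.
- Each $\psi_i$ is a maximum of at most $2^n$ unimodal tilts, and $\psi_i\le k$ with equality on $J_i$.

In particular $l\le r$, and a state of rank $n<n_0$ also has rank $n+1$. Put
$$\tau_i=\psi_i+\varphi1_{J_i},\qquad|\mathbf c|=\sum_i|\psi_i|,\qquad V(\mathbf c)=\sup_{t\in\mathbb Z}\mathbb E\Big[\prod_iY_t(\tau_i);t<\zeta\Big].$$
Let $v(n,l)$ be the supremum of $e^{-\kappa|\mathbf c|}V(\mathbf c)$ over states of rank $n$ with at least $l$ members. Thus $v(n,r+1)=0$. On $\{t<\zeta\}$ we have $Y_t(\psi_i)\le2e^{\kappa|\psi_i|}$. By (2) and Lemma 3.3(ii), respectively,
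$$v(n,l)\le2^re^{3\theta A},\qquad V(\mathbf c)\le4^re^{\kappa|\mathbf c|}\quad\text{if $\mathbf c$ has depth }K.\tag{7}$$
We claim that, for $n<n_0$,
$$v(n,l)\lesssim1+\varepsilon^{1/2}v(n+1,1)+v(n,l+1).\tag{8}$$

Take a state of rank $n$ and depth less than $K$, with exactly $l$ members. Expand $\prod_iY_t(\tau_i)$ as a sum over $l$-tuples of individuals. (For $t<0$ there is nothing to expand, since $Y_t=\bar Y_t$.)

Consider first the terms in which members $i$ and $j$ use the same individual. Since $J_i$ and $J_j$ are disjoint, $\tau_i\wedge\tau_j=\psi_i\wedge\psi_j$. This tilt does not involve $\varphi$, and it belongs to $\mathcal S_{2\cdot4^n}\subset\mathcal S_m$. On $\{t<\zeta\}$, (3) and Lemma 3.3(i) show that every individual satisfies
$$N^{-1}f_{\tau_i}f_{\tau_j}\le\varepsilon e^{\kappa|\psi_i\wedge\psi_j|}f_{\tau_i\vee\tau_j}.$$
Replacing the two members by $(J_i\cup J_j,\psi_i\vee\psi_j)$, whose tilt is $\tau_i\vee\tau_j$, gives a state of rank $n+1$ and size $|\mathbf c|-|\psi_i\wedge\psi_j|$. All the terms with a repeated individual therefore contribute at most $r^2\varepsilon e^{\kappa|\mathbf c|}v(n+1,1)$.

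By conditional independence, the remaining terms contribute at most
$$\mathbb E\Big[\prod_i\bar Y_t(\tau_i);t-1<\zeta\Big].\tag{9}$$
Apply (4), with an independent crossover for each member. The denominators cost a factor $1+C\varepsilon$. Each member splits into two parts $(J_i\cap S',R_{S'}\psi_i)$, $S'\in\{S,S^c\}$, and the areas of the $2l$ tilts $R_{S'}\psi_i$ add up to $|\mathbf c|+2l$. The parts that contain markers form a random state $\mathbf c'$ of rank $n$, one level deeper.

If a part $(J,\psi)$ has no marker, then $\psi+\varphi1_J$ belongs to $\mathcal S_{2^{n+2}}\subset\mathcal S_m$ and has area at most $|\psi|+(c/2)\log N$. Its factor is therefore at most $1+\varepsilon^{1/2}e^{\kappa|\psi|}$. The product of all such factors is at most $1+C\varepsilon^{1/2}e^{\kappa(|\mathbf c|-|\mathbf c'|)}$. Separating the case in which $\mathbf c'$ has more than $l$ members, we obtain
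$$V(\mathbf c)\le Ce^{\kappa|\mathbf c|}\{\varepsilon^{1/2}v(n+1,1)+v(n,l+1)\}+(1+C\varepsilon)\,\mathbb E[V(\mathbf c');\mathbf c'\text{ has }l\text{ members}].$$

Iterate this inequality until depth $K$ is reached, and there use (7). To bound the resulting terms, fix a marker in each $J_i$. As long as there are $l$ members, each keeps the side containing its marker. After $j$ steps, $|\psi_i|$ has thus increased by at most $|\Psi_j^J|$, where $J$ is the piece containing the marker. These bounds are independent for different $i$. By Lemma 3.1 the expectation of $e^{\kappa|\mathbf c|}$, on the event that there are still $l$ members, grows by a factor $\lesssim1$. Since $(1+C\varepsilon)^K\le2$, (8) follows.

Using (8) $r$ times gives $v(n,1)\lesssim1+\varepsilon^{1/2}v(n+1,1)$. Using this $n_0$ times, and then (7), gives $v(0,1)\lesssim1+\varepsilon^{n_0/2}e^{3\theta A}\lesssim1$. Finally, the quantity in the lemma is (9) for the state $([0,1),0)$ of depth zero. One application of (4) bounds it by $Cv(0,1)$. $\square$

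LEMMA 4.3. *Uniformly in $0\le t\le N^2$, we have $\mathbb E[H(X_t^1)^{p'};t\le\zeta]\lesssim1$ and $\mathbb E\|\xi_t\|^p\lesssim N^{-q}$. The second bound remains true if each $f_\tau(X_t^j)$ is multiplied by a bounded weight $b_j$, provided that the pairs $(X_t^j,b_j)$ are independent and identically distributed given $\mathcal F_{t-1}$.*

PROOF. We first reduce the supremum defining $H$ to $\lesssim1$ tilts. Fix $\eta>0$ and let $\tau\le K$ be unimodal. Set it to zero on an interval $[i/K,(i+1)/K)$ containing a maximum. Divide each side of this interval into cells, with endpoints at distances $(1+\eta)^j/K$ from it, $j\ge0$. On each cell replace $\tau$ by its minimum, rounded down to the set $\{0\}\cup\{\lceil(1+\eta)^j\rceil:j\ge0\}$. The result is a tilt $\tau'\le\tau$ in $\mathcal S_2$. Comparing each cell with the preceding one gives $|\tau|\le(1+\eta)^2|\tau'|+3$. On each side, $\tau'$ is described by a monotone sequence of length $O(\log K)$ with $O(\log K)$ possible values. Hence there are $\lesssim1$ possibilities for $\tau'$.

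Given $\tau\in\mathcal S_m$, truncate each component at $K$ and then approximate it in this way. By Lemma 3.3(ii) and (2), if $\eta$ is small there is a $\kappa'>\theta/\theta_{p'}$ such that
$$H\le C\max_{\tau'}e^{-\kappa'|\tau'|}f_{\tau'}.$$
The maximum is over $\lesssim1$ deterministic tilts in $\mathcal S_{2m}$, of area at most $A$. Lemma 2.5 gives $H^{p'}\le C\sum_{\tau'}f_{p'\tau'}$. Rounding down each component of $p'\tau'$ produces $\varphi\in\mathcal S_{2m}$ with $\varphi\le p'\tau'\le\varphi+2m$, so that $f_{p'\tau'}\le e^{2\theta m}f_\varphi$. The first bound now follows from Lemma 4.2.

For the second, we symmetrize conditionally on $\mathcal F_{t-1}$. It suffices to bound the $p$th moment, on $\{t\le\zeta\}$, of
$$\sup_{\tau\in\mathcal S_m,\ |\tau|\le A}\Big|\frac1N\sum_j\pm\, b_je^{-\kappa|\tau|}f_\tau(X_t^j)\Big|,$$
with independent fair signs. By Lemma 3.3(ii) we may truncate the components of $\tau$ at $K$, with error $O(N^{-2})$. Then $\tau$ is a sum of at most $mK$ indicators of intervals.

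Let $M$ be the number of mutations that have appeared up to generation $t$, including those of the founders. The vectors $(b_je^{-\kappa|\tau|}f_\tau(X_t^j))_j$ lie on at most $(M+1)^{2mK}$ rays, and have Euclidean length at most $C(\sum_jH(X_t^j)^2)^{1/2}$. By Hoeffding's inequality and a union bound, the $p$th moment over the signs is at most
$$C(K\log(M+2))^{p/2}N^{-p}\Big(\sum_jH(X_t^j)^2\Big)^{p/2}\le C(K\log(M+2))^{p/2}N^{-q}\,\frac1N\sum_jH(X_t^j)^p.$$
The variable $M$ is Poisson with mean at most $N\theta(t+1/s)$. Since $p<p'$, Hölder's inequality completes the proof. $\square$

PROOF OF PROPOSITION 4.1. Suppose that $t\le\zeta$ and $\max_jH(X_t^j)\le\varepsilon N$. If $\tau\in\mathcal S_m$ and $|\tau|>A$, Lemma 3.3(i) and (4) bound both $Y_t(\tau)$ and $\bar Y_t(\tau)$ by $CN^{-3}e^{\kappa|\tau|}$. Since $|R_S\tau|+|R_{S^c}\tau|=|\tau|+2$, expanding (4) gives
$$\|\Delta_t-\mathcal L\Delta_{t-1}-\xi_t\|\le C\|\Delta_{t-1}\|^2+N^{-2}.$$
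The same holds in all earlier generations. Because $(\Psi_K^J+\tau1_J)\wedge K=\Psi_K^J$, (6) and Lemma 3.3(ii) give $\|\mathcal L^K\Delta_{t-K}\|\lesssim N^{-2}$. Iterating $K$ times,
$$\|\Delta_t-\Delta_t^*\|\lesssim\varepsilon\sum_{k=1}^K\|\Delta_{t-k}\|+N^{-2},\qquad\|\Delta_t^*\|\lesssim\sum_{k<K}\|\xi_{t-k}\|.\tag{10}$$
If also $\|\xi_{t-k}\|\le\varepsilon^2$ for all $k<K$, then $\|\Delta_t\|\lesssim\varepsilon^2$, and so $\zeta>t$. Lemma 4.3 and Markov's inequality now give
$$\mathbb P[\zeta=t]\lesssim N(\varepsilon N)^{-p}+\varepsilon^{-2p}N^{-q}\lesssim N^{-q+2pc}.$$
Let $x$ be the maximum over $t\le N^2$ of $\mathbb E[\|\Delta_t\|^p;t<\zeta]^{1/p}$. By (10), $x\lesssim N^{-q/p}+\varepsilon x$, and hence $x\lesssim N^{-q/p}$. A second use of (10) gives the last bound. $\square$

**5. Convergence.** Sample $n$ individuals at random from generation $T_N$. Let $\Pi_N(k)$ be the partition of the sample according to the ancestor, at the site $x_0$, $k$ generations earlier. In Kingman's coalescent, each pair of blocks merges at rate one.

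THEOREM 5.1. *For every $\theta<\theta_c$ there is a $\delta>0$ with the following property. Suppose that the Assumption holds with $s=N^{-\delta}$, and define $B_N$ by (5). Let $T_N\le N^{1+\delta}$ and $T_N/(NB_N)\to\infty$. Then, for every $n$, the finite-dimensional distributions of $\{\Pi_N(\lfloor NB_Nt\rfloor)\}_{t\ge0}$ converge to those of Kingman's $n$-coalescent.*

We read the genealogy from neutral alleles. Choose a fixed number of *tagged* generations $t_1<t_2<\cdots$, and give every individual in them an independent uniform tag in $[0,1]$. Tags are included in $\mathcal F_t$. A *label* assigns to individual $j$ of generation $t$ the number
$$a_t^j=a_{-1}\prod_{l:\,t_l\le t}\omega_l(\text{tag of its ancestor at $x_0$ in generation }t_l).$$
Here $a_{-1}$ is a constant, and the $\omega_l\ge0$ are bounded functions with integral one. Let $\rho_t$ be the mean label in generation $t$, and put
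$$\Lambda_t(\tau)=\frac1N\sum_j(a_t^j-\rho_t)f_\tau(X_t^j),\qquad W_t(\tau)=\frac1N\sum_j(a_t^j-\rho_{t-1})f_\tau(X_t^j).$$
For $t<0$ these are zero and $\rho_t=a_{-1}$. As in Lemma 2.3,
$$\bar W_t(\tau):=\mathbb E[W_t(\tau)|\mathcal F_{t-1}]=\int_0^1\frac{\Lambda_{t-1}(R_S\tau)\,Y_{t-1}(R_{S^c}\tau)}{Y_{t-1}(1)^2}\,dy.\tag{11}$$
Let $\chi_t(\tau)=(W_t(\tau)-\bar W_t(\tau))1_{\{|\tau|\le A,\ t\le\zeta\}}$. By Lemma 4.3, $\mathbb E\|\chi_t\|^p\lesssim N^{-q}$.

Write $\langle F\rangle=\mathcal M^KF(0)$ for the average of $F(\Psi\wedge K)$ over the crossovers, and $\mathcal N_kF=\mathcal M^kF-\mathcal M^kF(0)$. Define
$$P_t=\rho_t+\langle\Lambda_t\rangle,\qquad\Lambda_t^*=\sum_{k<K}\mathcal N_k\chi_{t-k}.$$
Thus $P_t$ is essentially the mean label weighted by reproductive value. On $\{t<\zeta\}$ we have $\|Y_t\|\le2$ and $\langle Y_t\rangle\le2$. Hence $\|\Lambda_t\|$, $\|\chi_t\|$ and $|P_t|$ are bounded there by a constant.

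LEMMA 5.2. *Uniformly in $t\le N^2$,*
$$\mathbb E[\|\Lambda_t\|^p;t<\zeta]\lesssim N^{-q},\qquad\mathbb E[\|\Lambda_t-\Lambda_t^*\|^p;t<\zeta]\lesssim\varepsilon^pN^{-q}.$$
*On $\{t<\zeta\}$ we have $P_t-P_{t-1}=\langle\chi_t\rangle+r_t$, where*
$$|r_t|\lesssim(\|\Lambda_{t-1}\|+\|\chi_t\|)(\|\Delta_{t-1}\|+\|\Delta_t\|)+N^{-2}.\tag{12}$$
*More precisely, up to an error $\lesssim\varepsilon\|\Lambda_{t-1}\|\|\Delta_{t-1}\|+N^{-2}$, the remainder $r_t$ equals*
$$\langle\mathcal B(\Lambda_{t-1},\Delta_{t-1})\rangle-(\Lambda_{t-1}(1)+\chi_t(0))\langle\Delta_t\rangle,\tag{13}$$
*where $\mathcal B(F,G)(\tau)=\int_0^1F(R_S\tau)\{G(R_{S^c}\tau)-2G(1)\}\,dy$.*

PROOF. We work on $\{t<\zeta\}$ and treat tilts of area greater than $A$ as in Proposition 4.1. Expanding (11),
$$\|W_t-\mathcal M\Lambda_{t-1}-\mathcal B(\Lambda_{t-1},\Delta_{t-1})-\chi_t\|\le C\|\Lambda_{t-1}\|\|\Delta_{t-1}\|^2+N^{-2}.\tag{14}$$
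Also $\|\mathcal B(F,G)\|\le C\|F\|\|G\|$. Now $\rho_t-\rho_{t-1}=W_t(0)$ and $\Lambda_t=W_t-W_t(0)-W_t(0)\Delta_t$. Hence $\Lambda_t$ differs from $\mathcal N_1\Lambda_{t-1}+\mathcal N_0\chi_t$ by a function that vanishes at $0$ and has norm at most $C\varepsilon(\|\Lambda_{t-1}\|+\|\chi_t\|)+CN^{-2}$.

Since $\mathcal M$ preserves constants, $\mathcal N_j\mathcal N_k=\mathcal N_{j+k}$. By (6) and Lemma 3.3(ii), $\|\mathcal N_K\Lambda_{t'}\|\lesssim N^{-2}$ for every $t'<\zeta$. Iterating $K$ times gives the analogue of (10), and the moment bounds follow as before.

Finally,
$$P_t-P_{t-1}=\langle W_t\rangle-\langle\Lambda_{t-1}\rangle-W_t(0)\langle\Delta_t\rangle.$$
Here $W_t(0)=\chi_t(0)+\Lambda_{t-1}(1)/Y_{t-1}(1)$. Moreover, $\langle\mathcal M\Lambda_{t-1}-\Lambda_{t-1}\rangle=\mathcal N_K\Lambda_{t-1}(1)$, whose modulus is $\lesssim N^{-2}$. Substituting (14) gives (13) and (12). $\square$

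For the rest of this section $\theta<\theta_c$. We take $p>2$, so that $q=p/2$, and $c$ so small that $q-2pc>1$. The bound (12) then allows a drift at least as large as $1/N$, which is too large to ignore. The next lemma removes it, by showing that the noise in the label is almost uncorrelated with the noise in the background.

LEMMA 5.3. *There is a $c_1>0$ such that, for $t\le N^2$ and unimodal $\tau,\tau'$ with $|\tau|+|\tau'|=z$,*
$$\mathbb E\big|N\,\mathbb E[\chi_t(\tau)\xi_t(\tau')|\mathcal F_{t-1}]\big|\lesssim N^{-c_1}e^{\kappa z}.$$
*If $a$ and $b$ are labels whose product agrees with a label in generations $t-1$ and $t$, then*
$$\mathbb E\Big[\big|N\,\mathbb E[\chi^a_t(\tau)\chi^b_t(\tau')|\mathcal F_{t-1}]-\Gamma(\tau,\tau')(\rho^{ab}_{t-1}-\rho^a_{t-1}\rho^b_{t-1})\big|;t\le\zeta\Big]\lesssim N^{-c_1}e^{\kappa z}.$$

PROOF. By Lemma 2.5, $\Gamma(\tau,\tau')\le Ce^{\kappa_0z}$. If either area exceeds $A$, the covariances vanish and this bound suffices. Otherwise, by (3), on $\{t\le\zeta\}$ the two conditional covariances multiplied by $N$ are
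$$\Gamma(\tau,\tau')\bar W_t(\tau+\tau')-\bar W_t(\tau)\bar Y_t(\tau')$$
and
$$\Gamma(\tau,\tau')\{(\rho^{ab}-\rho^a\rho^b)\bar Y_t+\bar W_t^{ab}-\rho^a\bar W_t^b-\rho^b\bar W_t^a\}(\tau+\tau')-\bar W_t^a(\tau)\bar W_t^b(\tau'),$$
with $\rho$ evaluated at $t-1$. We have $\|\bar W_t\|\le C\|\Lambda_{t-1}\|$ and $\|\bar Y_t-1\|\le C\|\Delta_{t-1}\|$. So both expectations in the lemma are $\lesssim N^{-1/2}e^{2z}$.

On the other hand, both displayed expressions have modulus at most $Ce^{\kappa_0z}\mathbb E[H(X_t^1)^2|\mathcal F_{t-1}]$. By Lemma 4.3, both expectations are also $\lesssim e^{\kappa_0z}$. A weighted geometric mean of the two bounds gives the result, with $c_1=(\kappa-\kappa_0)/(4-2\kappa_0)$. $\square$

PROOF OF THEOREM 5.1. By Proposition 4.1, $\mathbb P[\zeta\le T_N]\to0$ if $\delta$ is small. Truncating $\Psi$ and $\Psi'$ at $K$ changes the exponent in (5) by at most $2\theta(1-s)^K/s$. Lemmas 2.5 and 3.1 then show that $1\le1/B_N\lesssim1$.

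Tag the generations $t_l$ at which the partition is to be observed. Choose bounded positive functions $\omega_{i,l}$, $1\le i\le n$. For $D\subset\{1,\dots,n\}$, let $a^D$ be formed like a label, with $a_{-1}=1$ and factors $\prod_{i\in D}\omega_{i,l}$. It is a label multiplied by a deterministic number that changes only in tagged generations. Let $P_t^D$ be the corresponding process. For a partition $\pi$, put
$$v_t(\pi)=\mathbb E\Big[\prod_{D\in\pi}P_t^D;t<\zeta\Big],\qquad G_l(\pi)=\prod_{D\in\pi}\int_0^1\prod_{i\in D}\omega_{i,l}.$$
Then $v_{t_1-1}=1-o(1)$. By Lemma 5.2, over the $K+2$ generations starting with $t_l$, the function $v$ is multiplied by $G_l$, up to an error $o(1)$.

Call a quantity *negligible* if its modulus is $\lesssim N^{-1-c_2}$ for a fixed $c_2>0$. We claim that in all other generations after $t_1$,
$$v_t=v_{t-1}+(NB_N)^{-1}\mathcal Gv_{t-1}+\text{negligible},\tag{15}$$
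where $\mathcal G$ is the generator of Kingman's coalescent. Since $\mathbb P[\zeta=t]$ is negligible, we need only expand the product on $\{t<\zeta\}$ in the increments $P_t^D-P_{t-1}^D$. These are bounded and have $p$th moments $\lesssim N^{-p/2}$, so terms with three or more increments are negligible. In each other term, write $\Phi_{t-1}$ for the product of the factors that are not increments.

*Two increments.* By (12), $r_t1_{\{t<\zeta\}}$ has $L^2$ norm $\lesssim\varepsilon N^{-1/2}$, so the increments may be replaced by $\langle\chi_t^D\rangle$ and $\langle\chi_t^{D'}\rangle$. Since $p>2$, Hölder's inequality lets us replace the event $\{t<\zeta\}$ by $\{t\le\zeta\}$. Apply Lemma 5.3 with $\tau=\Psi\wedge K$ and $\tau'=\Psi'\wedge K$, and then use Lemma 5.2 to replace $\rho$ by $P$. Up to negligible errors, we obtain
$$(NB_N)^{-1}\mathbb E[\Phi_{t-1}(P^{D\cup D'}_{t-1}-P^D_{t-1}P^{D'}_{t-1});t-1<\zeta].$$
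Summing over pairs of blocks gives $(NB_N)^{-1}\mathcal Gv_{t-1}(\pi)$.

*One increment.* Since $\chi_t$ is a martingale difference,
$$|\mathbb E[\Phi_{t-1}\langle\chi_t\rangle;t<\zeta]|=|\mathbb E[\Phi_{t-1}\langle\chi_t\rangle;\zeta=t]|\lesssim N^{-1/2}\mathbb P[\zeta=t]^{1-1/p}\lesssim N^{-q+2pc},$$
which is negligible. It remains to treat $r_t$. Let $r_t^*$ be (13) with $\Lambda^*$ and $\Delta^*$ in place of $\Lambda$ and $\Delta$. Then $\mathbb E[|r_t-r_t^*|;t<\zeta]\lesssim\varepsilon N^{-1}$, and $r_t^*$ has $L^{p/2}$ norm $\lesssim N^{-1}$.

Put $t'=t-K-1$. The difference between $\Phi_{t-1}1_{\{t<\zeta\}}$ and $\Phi_{t'}1_{\{t'<\zeta\}}$ is bounded and has $L^1$ norm $\lesssim N^{-1/2}$. By Hölder's inequality, it is enough to show that $\mathbb E|\mathbb E[r_t^*|\mathcal F_{t'}]|$ is negligible. By Lemma 3.2,
$$r_t^*=\sum_{t'<i,j\le t}\int\chi_i(\tau)\xi_j(\tau')\,\nu_{ij}(d\tau,d\tau'),$$
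where the $\nu_{ij}$ are deterministic signed measures on pairs of unimodal tilts, with $\int e^{\kappa(|\tau|+|\tau'|)}\,d|\nu_{ij}|\lesssim1$. Terms with $i\ne j$ have conditional mean zero, and Lemma 5.3 bounds those with $i=j$. This proves (15).

The matrix $\mathrm{Id}+(NB_N)^{-1}\mathcal G$ is stochastic and $T_N-t_1=O(N)$, so the errors in (15) sum to $o(1)$. Hence $v_{T_N}$, evaluated at the partition into singletons, converges to the expectation of $\prod_lG_l$ along Kingman's coalescent at the chosen times. By Lemma 5.2 and the independence of the tags, the same quantity equals
$$\mathbb E\prod_{i=1}^n\rho^{\{i\}}_{T_N}+o(1)=\mathbb E\prod_lG_l(\Pi_N(T_N-t_l))+o(1).$$
The laws of $n$ tags that coincide according to different partitions are mutually singular. So, as the $\omega_{i,l}$ vary, the $G_l$ span all functions of a partition. The theorem follows. $\square$

**6. Identities beyond the threshold.** We now take the uniform chromosome with $\theta>\theta_c$, and define $\alpha\in(1,2)$ by $\theta_\alpha=\theta$. Let $F_n(T)$ be the probability that $n$ individuals sampled from generation $T$ all inherit the site $x_0$ from the same founder.

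THEOREM 6.1. *Suppose that $s\log N\to0$ and $\log(1/s)=o(\log N)$. Then, for every $n\ge2$ and $0<b<\alpha-1$,*
$$F_n(\lfloor N^b\rfloor)=N^{b-(\alpha-1)+o(1)}.$$

REMARK 6.2. For Kingman's coalescent with effective size $N_e\gg T$, the probability $F_n(T)$ has order $(T/N_e)^{n-1}$. The case $n=2$ thus gives $N_e=N^{\alpha-1+o(1)}$, and the case $n=3$ shows that no choice of $N_e$ describes the genealogy. The same exponent arises for neutral populations whose offspring numbers have tail index $\alpha$ [Schweinsberg (2003)].

Here $K=N^{o(1)}$, so Sections 3 and 4 and Lemma 5.2 apply for every $p\in(1,\alpha)$ and $c\in(0,1/4)$, with $q=p-1$. Write $h(g)$ for the average of $f_{\Psi\wedge K}(g)$ over the crossovers. We first show that recombination keeps assembling individuals for which $h$ is very large.

LEMMA 6.3. *Let $1/\alpha<\gamma<1$. There are an integer $d$ and a sequence $\eta_N\to0$ such that, on $\{0\le t<\zeta\}$,*
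$$\mathbb P\Big[\max_jh(X^j_{t+d})\ge N^{\gamma-\eta_N}\Big|\mathcal F_t\Big]\ge N^{1-\alpha\gamma-\eta_N}.$$

PROOF. Write $w=1-s$. Let $t_*$ attain the minimum defining $\theta_\alpha$ and put $z=e^{-\alpha t_*}$. Then $\theta(1-e^{-t_*})-t_*=\theta(1-z)/\alpha$. We may therefore define $L>0$ by either of the equivalent equations
$$\theta L(1-z-\alpha t_*z)=\alpha\gamma,\qquad L\{\theta(1-e^{-t_*})-t_*-\theta zt_*\}=\gamma.\tag{16}$$
Let $J$ be the interval of length $Ls\log N$ centred at $x_0$. Divide it into $2^d$ equal pieces, where $d\ge1$ and $2\alpha t_*L2^{-d}\le c/2$. Each piece has $\lambda$-measure $\nu=\theta L2^{-d}\log N$.

Call a genotype *suitable* for a union of pieces if it has

- at most $(z+o(1))\nu$ mutations in each of these pieces,
- no mutation within $1/K$ of their endpoints, and
- at most $C/s$ mutations in all, for a constant $C$ that may depend on the number of pieces.

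Fix a piece $I$, and let $n(g)$ count the mutations in it. Let $\sigma$ be the tilt equal to $K+1$ within $1/K$ of the ends of $I$, and to $1$ elsewhere, so that $|\sigma|\le5$. Since $\|\Delta_t\|\le\varepsilon$, both $Y_t(k1_I)$ and $Y_t(k1_I+\sigma)$ are $1+o(1)$, uniformly in $0\le k\le2\alpha t_*/s$. In particular, the population mean of $w^{kn(g)}$ is $(1+o(1))e^{-\nu(1-w^k)}$.

Let $Q$ be the empirical law of generation $t$, reweighted in proportion to $w^{k_*n(g)}$ with $k_*=\lfloor\alpha t_*/s\rfloor$. Chernoff's bound, using values of $k$ on both sides of $k_*$, shows that $n/\nu\to z$ in $Q$-probability. By (2), the $Q$-mean of $\prod w^{\sigma(x)}$ is at least $e^{-5\theta}-o(1)$. This product is at most one, so it exceeds $e^{-5\theta}/2$ with $Q$-probability at least $e^{-5\theta}/3$. When it does, the last two conditions for suitability hold. Undoing the reweighting, the proportion of generation $t$ that is suitable for $I$ is at least
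$$\exp\{-\nu(1-z)+\alpha t_*z\nu-o(\nu)\}=N^{-\alpha\gamma2^{-d}-o(1)}.$$

Next we join the pieces. A suitable individual has fitness bounded below, and all fitnesses are at most one. It is therefore chosen as a given parent with probability at least a constant times $1/N$. Suppose that the first and second parents are suitable for the left and right halves of a block. If the crossover falls within $1/K$ of the midpoint and there is no new mutation, the child is suitable for the block. This has probability $N^{-o(1)}$.

Since $\alpha\gamma<2$, binomial concentration applies for $j=1,\dots,d-1$ in turn. With probability tending to one, each dyadic block of $2^j$ pieces has a proportion at least $N^{-\alpha\gamma2^{j-d}-o(1)}$ of suitable individuals in generation $t+j$. Each member of generation $t+d$ is then, independently, suitable for $J$ with probability at least $N^{-\alpha\gamma-o(1)}$. So there is such an individual with probability at least $N^{1-\alpha\gamma-o(1)}$.

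It remains to bound $h(g)$ when $g$ is suitable for $J$. Put $k=\lfloor t_*/s\rfloor$. Require that $y_1,y_2$ fall in $J$, within $1/K$ of its two ends; that the next $k$ crossovers miss $J$; and that the following two fall within $1/K$ of $x_0$, one on each side. This has probability at least $K^{-4}(1-|J|)^k=N^{-Lt_*-o(1)}$.

On this event $\Psi\le2$ outside $J$, and $\Psi\le k+4$ at every mutation of $g$, because $x_0$ is an endpoint of a piece. Hence $\prod w^{\Psi(x)}\ge N^{-\theta Lzt_*-o(1)}$. Also $\Psi\ge k$ between $y_1$ and $y_2$, so $e^{\ell(\Psi\wedge K)}\ge N^{\theta L(1-e^{-t_*})-o(1)}$. By (16), $h(g)\ge N^{\gamma-o(1)}$. $\square$

PROOF OF THEOREM 6.1. Put $T=\lfloor N^b\rfloor$ and $\varpi=TN^{1-p+2pc}$, so that $\mathbb P[\zeta\le T]\lesssim\varpi$. For a label, let $M_T=\sum_{t\le T}\langle\chi_t\rangle$. For martingale differences $Z_t$ and $1\le p\le2$, we have $\mathbb E|\sum Z_t|^p\le2\sum\mathbb E|Z_t|^p$ [von Bahr and Esseen (1965)]. Each of the two factors in (12) is bounded and has $p$th moment $\lesssim N^{1-p}$. Therefore
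$$\mathbb E|M_T|^p\lesssim\varpi,\qquad\mathbb E\Big[\sum_{t\le T}|r_t|;T<\zeta\Big]\lesssim\varpi.\tag{17}$$

For the upper bound, give the founders independent labels equal to $0$ or $2$ with equal probability. Then $F_n(T)\le F_2(T)\le\mathbb E(\rho_T-1)^2$. On $\{T<\zeta\}$ we have $\rho_T-1=M_T+\sum r_t-\langle\Lambda_T\rangle$. Since $|\rho_T-1|\le1$, it follows that
$$(\rho_T-1)^2\le C\Big(|M_T|^p+\sum_{t\le T}|r_t|+|\langle\Lambda_T\rangle|^p\Big).$$
Thus $F_n(T)\lesssim\varpi$. Now let $p\uparrow\alpha$ and $c\downarrow0$.

For the lower bound, choose $\gamma<1$ with $\alpha\gamma>1+b$ and $1-\gamma<b/2$. Then choose $p<\alpha$ and $c$ with $p-2pc>\alpha\gamma+1-\gamma$. Let $\upsilon$ be the first generation that contains an individual with $h\ge N^{\gamma-\eta_N}$, and put $\pi_N=\mathbb P[\upsilon\le T<\zeta]$. Applying Lemma 6.3 every $d$ generations gives $\mathbb P[\upsilon\wedge\zeta\le T]\ge TN^{1-\alpha\gamma-o(1)}$. By our choice of $p$ and $c$,
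$$\pi_N\ge TN^{1-\alpha\gamma-o(1)},\qquad\varpi\le N^{\gamma-1-c_3}\pi_N\quad\text{for some }c_3>0.\tag{18}$$

Give one such individual of generation $\upsilon$, with genotype $g$, the label one, and pass it to its descendants at $x_0$. All other individuals have label zero. Define $\chi_t$ as before for $t>\upsilon$, and let $\chi_t=0$ for $t\le\upsilon$. The proof of Lemma 5.2 applies with one extra noise term, $\tau\mapsto f_\tau(g)/N$, in generation $\upsilon$. On $\{t<\zeta\}$ the extra term in generation $t$ has norm at most $\max_jH(X_t^j)/N$, so its $p$th moment is also $\lesssim N^{1-p}$. Hence (17) still holds, and on $\{T<\zeta\}$,
$$\rho_T=\frac{h(g)}N1_{\{\upsilon\le T\}}+M_T+\sum_{t\le T}r_t-\langle\Lambda_T\rangle.$$
Since $\mathbb EM_T=0$, Hölder's inequality gives $|\mathbb E[M_T;T<\zeta]|\le\mathbb E[|M_T|;\zeta\le T]\lesssim\varpi$. Since $\Lambda_T=0$ unless $\upsilon\le T$, and $\pi_N\ge TN^{1-p}$,
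$$\mathbb E[|\langle\Lambda_T\rangle|;T<\zeta]\lesssim N^{(1-p)/p}\pi_N^{1-1/p}\le T^{-1/2}\pi_N.$$
By (18) and the choice of $\gamma$, the first term dominates, and $\mathbb E[\rho_T|\upsilon\le T<\zeta]\ge N^{\gamma-1-o(1)}$. Jensen's inequality gives
$$F_n(T)\ge\mathbb E(\rho_T-n/N)_+^n\ge N^{n(\gamma-1)-o(1)}\pi_N\ge N^{b+1-\alpha\gamma-n(1-\gamma)-o(1)}.$$
Letting $\gamma\uparrow1$ completes the proof. $\square$

**7. The uniform chromosome.** Finally, we evaluate (5) in the setting in which the classical answer is $e^{-2\theta}$. Take a unit Poisson process on $(0,\infty)^2$, and let $\sigma(x)$ be the least $t$ for which $(0,x]\times(0,t]$ contains a point. With $\sigma'$ an independent copy of $\sigma$, put
$$\mathcal I=\int_0^\infty(1-e^{-\sigma(x)})(1-e^{-\sigma'(x)})\,dx,\qquad B(\theta)=(\mathbb Ee^{\theta\mathcal I})^{-2}.$$

THEOREM 7.1. *For the uniform chromosome with $\theta\ne\theta_c$, we have $B_N\to B(\theta)$ as $s\to0$. If $\theta>\theta_c$, then $B(\theta)=0$. If $0<\theta<\theta_c$, then $0<B(\theta)<e^{-2\theta}$. As $\theta\to0$,*
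$$\log B(\theta)=-2\theta-\Big(\frac{\pi^2}3-3\Big)\theta^2+O(\theta^3).$$

PROOF. With $w=1-s$, we have $1/B_N=\mathbb Ee^{\theta\mathcal I_s}$, where $\mathcal I_s=s^{-1}\int(1-w^\Psi)(1-w^{\Psi'})\,dx$. The points $((y_k-x_0)/s,ks)$ converge to a unit Poisson process on $\mathbb R\times(0,\infty)$. By Remark 2.4(ii), the region $|x-x_0|>Ms$ contributes at most $2/M$ to $\mathbb E\mathcal I_s$. Hence $\mathcal I_s$ converges in law to the sum of two independent copies of $\mathcal I$.

With probability $e^{-2xt}$, both $\sigma(x)$ and $\sigma'(x)$ exceed $t$, and then $\mathcal I\ge x(1-e^{-t})^2$. Letting $x\to\infty$ shows that $\mathbb Ee^{\theta\mathcal I}=\infty$ for $\theta>\theta_c$. Fatou's lemma gives $B_N\to0$ in that case.

For $\theta<\theta_c$ we need uniform integrability. It suffices to show that $\mathbb Ee^{\theta\mathcal I_s}$ stays bounded as $s\to0$ for every $\theta<\theta_c$. Let $G(k)=\theta(1-w^k)^2/(2s)$. Then $\theta\mathcal I_s\le\int G(\Psi)\,dx+\int G(\Psi')\,dx$, so we need only bound the exponential moment of
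$$\int G(\Psi)\,dx=\sum_{k\ge0}\{G(k+1)-G(k)\}|I_k|.\tag{19}$$
Note that $0\le G(k+1)-G(k)\le\theta sw^k(k+1)$. The variables $(k+1)|I_k|$ have exponential tails, uniformly in $k$.

Fix $\theta/\theta_c<\kappa'<\kappa''<1$. For small $a>0$, put $k_0=\lfloor a/s\rfloor$ and $k_1=\lfloor1/(as)\rfloor$. The sum of $\theta sw^k$ over $k\notin[k_0,k_1)$ is small with $a$. By convexity, that part of (19) has a bounded exponential moment of any prescribed order, if $a$ is small enough.

For small $a$ and $s$ we also have $G(k)-G(k_0)\le\kappa'(k-k_0)$ for all $k\ge k_0$. When $k\le\sqrt a/s$, this follows from the bound on the increments. Otherwise it follows from $G(k)\le(\theta/\theta_c)k\log(1/w)/s$ and $k_0\le\sqrt a\,k$. The rest of (19) is therefore at most $\kappa'\sum_{k_0\le k<k_1}|I_k|$. By Lemma 3.1, applied conditionally on $I_{k_0}$,
$$\mathbb E\exp\Big(\kappa''\sum_{k_0\le k<k_1}|I_k|\Big)\le e\,\mathbb E(1+k_1|I_{k_0}|)^{(1+\kappa'')/(1-\kappa'')},$$
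which is bounded as $s\to0$. Hölder's inequality combines the two parts.

It remains to compute moments. We have $\mathbb E\mathcal I=\int_0^\infty(1+x)^{-2}\,dx=1$. For $x<y$, the expectation $\mathbb E[(1-e^{-\sigma(x)})(1-e^{-\sigma(y)})]$ is the probability that two independent unit exponential clocks ring before $\sigma(x)$ and $\sigma(y)$, respectively. Conditioning on the first event shows that it equals
$$\frac1{2+y}\Big(\frac1{1+x}+\frac1{1+y}\Big).$$
Squaring, integrating over $x$ and putting $v=1+y$, we find
$$\mathbb E\mathcal I^2=2\int_1^\infty\frac{1-v^{-2}+2v^{-1}\log v}{(1+v)^2}\,dv=2\Big\{(2\log2-1)+\Big(\frac{\pi^2}6-2\log2\Big)\Big\}=\frac{\pi^2}3-2.$$
Thus $\mathcal I$ has variance $\pi^2/3-3>0$. Jensen's inequality gives $B(\theta)<e^{-2\theta}$, and the expansion of $\log\mathbb Ee^{\theta\mathcal I}$ in cumulants gives the last assertion. $\square$

## REFERENCES

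BAAKE, E. and VON WANGENHEIM, U. (2014). Single-crossover recombination and ancestral recombination trees. *J. Math. Biol.* **68** 1371–1402.

BARTON, N. H. and ETHERIDGE, A. M. (2011). The relation between reproductive value and genetic contribution. *Genetics* **188** 953–973.

BARTON, N. H., ETHERIDGE, A. M. and STURM, A. K. (2004). Coalescence in a random background. *Ann. Appl. Probab.* **14** 754–785.

BARTON, N. H. and NAVARRO, A. (2002). Extending the coalescent to multilocus systems: The case of balancing selection. *Genet. Res.* **79** 129–139.

CHARLESWORTH, B., MORGAN, M. T. and CHARLESWORTH, D. (1993). The effect of deleterious mutations on neutral molecular variation. *Genetics* **134** 1289–1303.

COURAU, P., LAMBERT, A. and SCHERTZER, E. (2025). The gene's-eye view of quantitative genetics. arXiv:2502.12831.

ELYASHIV, E. et al. (2016). A genomic map of the effects of linked selection in Drosophila. *PLoS Genet.* **12** e1006130.

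EVANS, S. N., STEINSALTZ, D. and WACHTER, K. W. (2013). A mutation-selection model with recombination for general genotypes. *Mem. Amer. Math. Soc.* **222**.

GOOD, B. H., WALCZAK, A. M., NEHER, R. A. and DESAI, M. M. (2014). Genetic diversity in the interference selection limit. *PLoS Genet.* **10** e1004222.

HUDSON, R. R. and KAPLAN, N. L. (1995). Deleterious background selection with recombination. *Genetics* **141** 1605–1617.

KAPLAN, N. L., DARDEN, T. and HUDSON, R. R. (1988). The coalescent process in models with selection. *Genetics* **120** 819–829.

KINGMAN, J. F. C. (1982). The coalescent. *Stochastic Process. Appl.* **13** 235–248.

MÖHLE, M. (1998). A convergence theorem for Markov chains arising in population genetics and the coalescent with selfing. *Adv. in Appl. Probab.* **30** 493–512.

NICOLAISEN, L. E. and DESAI, M. M. (2013). Distortions in genealogies due to purifying selection and recombination. *Genetics* **195** 221–230.

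NORDBORG, M. (1997). Structured coalescent processes on different time scales. *Genetics* **146** 1501–1514.

NORDBORG, M., CHARLESWORTH, B. and CHARLESWORTH, D. (1996). The effect of recombination on background selection. *Genet. Res.* **67** 159–174.

ROBERTSON, A. (1961). Inbreeding in artificial selection programmes. *Genet. Res.* **2** 189–194.

SANTIAGO, E. and CABALLERO, A. (1998). Effective size and polymorphism of linked neutral loci in populations under directional selection. *Genetics* **149** 2105–2117.

SCHWEINSBERG, J. (2003). Coalescent processes obtained from supercritical Galton–Watson processes. *Stochastic Process. Appl.* **106** 107–139.

VON BAHR, B. and ESSEEN, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* **36** 299–303.
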